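# Pyramids, antiprisms, and the minimal volume product for every finite subgroup of O(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal volume product, and all minimizers, among convex bodies in $\mathbb R^3$ invariant under $C_\ell$, $C_{\ell v}$, $S_{2\ell}$ or $D_{\ell d}$, for every $\ell\ge4$. The minimizers are regular pyramids for the first two families, and antiprisms and their polars for the last two. These were the remaining cases of the equivariant Mahler problem of Iriyeh and Shibata in dimension three.

## 1. Introduction

The volume product of a convex body $K\subset\mathbb R^n$ is
$$\mathcal P(K)=\min_{x\in\operatorname{int}K}|K|\,|(K-x)^\circ| .$$
The minimum is attained at a unique point, the Santaló point, which is fixed by every symmetry of $K$. Iriyeh and Shibata [IS2] posed the problem of finding the minimum of $\mathcal P$, and all minimizers, among bodies invariant under a given finite subgroup of $O(n)$.

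Write $\mathbb R^3=\mathbb C\times\mathbb R$ and $\theta=\pi/\ell$. The group $C_\ell$ is generated by $(\xi,z)\mapsto(e^{2i\theta}\xi,z)$, and $S_{2\ell}$ is generated by
$$g(\xi,z)=(e^{i\theta}\xi,-z).$$
Adjoining the reflection $\xi\mapsto\bar\xi$ gives $C_{\ell v}$ and $D_{\ell d}$, respectively.

### Previous results

In [IS3], Iriyeh and Shibata proved $\mathcal P(K)\ge64/9$ for bodies invariant under $D_2$ or $S_4$. They recorded that in dimension three the problem remained open for $C_\ell,C_{\ell v}$ $(\ell\ge1)$ and for $S_{2\ell},D_{\ell d}$ $(\ell\ge4)$.

Chen, Li, Xi and Xu [CLXX] have since proved $\mathcal P(K)\ge64/9$ for every convex body in $\mathbb R^3$, with equality only for tetrahedra. This contains the theorems of [IS3] and settles $C_\ell,C_{\ell v}$ for $\ell\le3$. Proofs of both Mahler conjectures in all dimensions have also been announced [OA].

These results do not determine the minimum in any of the four families when $\ell\ge4$. To my knowledge, the best bounds there were $64/9$ in general, and $32/3$ for $S_{2\ell},D_{\ell d}$ with $\ell$ odd, when the body is centrally symmetric [IS1].

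### New results

**Theorem A.** *Let $\ell\ge3$. Every $C_\ell$-invariant convex body $K\subset\mathbb R^3$ satisfies*
$$\mathcal P(K)\ge\frac{256}{243}\,\ell^2\sin^2\frac\pi\ell .$$
*Equality holds if and only if $K$ is a right pyramid over a regular $\ell$-gon.*

The convex hull $A_\ell$ of the $S_{2\ell}$-orbit of $(1,0,1)$ is an antiprism over a regular $\ell$-gon.

**Theorem B.** *Let $\ell\ge4$. Every $S_{2\ell}$-invariant convex body $K\subset\mathbb R^3$ satisfies*
$$\mathcal P(K)\ge\frac{16}{9}\,\ell^2\tan^2\frac{\pi}{2\ell}\,\Big(1+2\cos\frac\pi\ell\Big).$$
*Equality holds if and only if $K$ is the image of $A_\ell$ or $A_\ell^\circ$ under a map*
$$(\xi,z)\mapsto(\lambda\xi,\mu z),\qquad \lambda\in\mathbb C\setminus\{0\},\quad \mu\in\mathbb R\setminus\{0\}.\tag{1}$$

Theorem A is new for $\ell\ge4$. The formula in Theorem B gives the known values $64/9$ and $32/3$ at $\ell=2$ and $\ell=3$, so it extends the $S_4$ theorem of [IS3] to the whole family. At $\ell=4$ the two bounds are approximately $8.43$ and $11.78$, compared with $64/9\approx7.11$.

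The extremal bodies have vertical mirror planes, so the theorems also solve the problem for $C_{\ell v}$ and $D_{\ell d}$. The minimum is therefore known for every finite subgroup of $O(3)$:

| Group | Minimum of $\mathcal P$ | Source |
|---|---|---|
| subgroups of $T_d$ | $64/9$ | [BF, IS2, IS3, CLXX] |
| $S_2,C_{2h},D_{2h},S_6,D_{3d},T_h,O,O_h$ | $32/3$ | [IS1, IS2] and references there |
| $C_{\ell h},D_\ell,D_{\ell h}$ $(\ell\ge3)$ | $\frac43\ell^2\sin^2\frac\pi\ell$ | [BF, IS2] |
| $I,I_h$ | that of the icosahedron | [BF, IS2] |
| $C_\ell,C_{\ell v}$ $(\ell\ge4)$ | $\frac{256}{243}\ell^2\sin^2\frac\pi\ell$ | **Theorem A** |
| $S_{2\ell},D_{\ell d}$ $(\ell\ge4)$ | $\frac{16}9\ell^2\tan^2\frac\pi{2\ell}\,(1+2\cos\frac\pi\ell)$ | **Theorem B** |

Theorem A follows from a one-dimensional inequality of Meyer and Reisner [MR] and the following new reverse inequality for Schwarz symmetrization. For $K\subset\mathbb C\times\mathbb R^{n-2}$, write $K_z=\{\xi:(\xi,z)\in K\}$.

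**Theorem C.** *Let $n,\ell\ge3$. Let $K\subset\mathbb C\times\mathbb R^{n-2}$ be a convex body with $o\in\operatorname{int}K$, invariant under $(\xi,z)\mapsto(e^{2i\theta}\xi,z)$. Let $K^\sharp$ be obtained by replacing each nonempty $K_z$ by the centred disc of the same area. Then, for every $w\in\mathbb R^{n-2}$,*
$$|(K^\circ)_w|\ge\Big(\frac\ell\pi\sin\frac\pi\ell\Big)^2\,\big|\big((K^\sharp)^\circ\big)_w\big| .$$
*The constant is best possible.*

The proof of Theorem B uses the signed volume estimate of Iriyeh and Shibata [IS1, IS2], which extends an argument of Meyer [M]; see also [FHMRZ]. As in [IS1, IS3], we combine it with an equipartition. Our partition has $4\ell$ pieces. It leaves an error term, which is controlled by a sharp planar inequality (Proposition 2).

## 2. Proofs of Theorems C and A

Put $\sigma=\ell\sin\theta$. For $\xi\in\mathbb C$, let $\Pi(\xi)$ be the convex hull of the $C_\ell$-orbit of $\xi$. Its edges have length $2|\xi|\sin\theta$, and their outer normals point along the orbit of $e^{-i\theta}\xi$. So for a $C_\ell$-invariant planar convex body $D$, the mixed area is
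$$V(D,\Pi(\xi))=\sigma\,h_{e^{i\theta}D}(\xi),\tag{2}$$
where $h$ denotes the support function.

Let $K$ be as in Theorem C, and let $B$ be its projection to $\mathbb R^{n-2}$. Averaging over the group gives $\{0\}\times B\subset K$, so the projection of $K^\circ$ is $B^\circ$. By the Brunn–Minkowski inequality, $f(z)=|K_z|^{1/2}$ is concave on $B$. Put
$$f^*(w)=\inf_{z\in\operatorname{int}B}\frac{1-z\cdot w}{f(z)}\qquad(w\in B^\circ).$$
For a planar convex body $D$ with $o\in\operatorname{int}D$, define $K[D]=\{(\xi,z):z\in B,\ \xi\in f(z)D\}$. The sections of $K[D]^\circ$ are $f^*(w)D^\circ$, so
$$|K[D]|\,|K[D]^\circ|=|D|\,|D^\circ|\int_Bf^2\int_{B^\circ}(f^*)^2 .\tag{3}$$

### Proof of Theorem C

Taking for $D$ the disc of area one shows that $|((K^\sharp)^\circ)_w|=\pi^2f^*(w)^2$. We must therefore prove that the concave function $F(w)=\sigma^{-1}|(K^\circ)_w|^{1/2}$ satisfies $F\ge f^*$ on $B^\circ$.

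Let $f$ be differentiable at $z\in\operatorname{int}B$, and let $(\xi,z_1)\in K$. By convexity and invariance,
$$K_{z+\varepsilon(z_1-z)}\supset(1-\varepsilon)K_z+\varepsilon\Pi(\xi)\qquad(0\le\varepsilon\le1).$$
Compare areas and differentiate at $\varepsilon=0$. This gives
$$f(z)\,\nabla f(z)\cdot(z_1-z)\ge V(K_z,\Pi(\xi))-f(z)^2 .$$
Put $\lambda=f(z)-z\cdot\nabla f(z)$, so that $\lambda\ge f(0)>0$, and put $w=-\nabla f(z)/\lambda$. By (2), the last inequality reads
$$\frac{\sigma}{\lambda f(z)}\,h_{e^{i\theta}K_z}(\xi)+w\cdot z_1\le1 .$$
It holds for all $(\xi,z_1)\in K$. Hence $(K^\circ)_w\supset\frac{\sigma}{\lambda f(z)}e^{i\theta}K_z$, and so
$$F(w)\ge1/\lambda .\tag{4}$$

Consider the convex bodies
$$U=\{(t,z):z\in B,\ |t|\le f(z)\},\qquad E=\{(t,w):w\in B^\circ,\ |t|\le F(w)\}.$$
Let $(t,z_1)\in\operatorname{int}E^\circ$. Then $z_1\in\operatorname{int}B$, and (4) gives
$$|t|\le f(z)+\nabla f(z)\cdot(z_1-z)$$
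at every point of differentiability $z$. Such points are dense and $\nabla f$ is locally bounded in $\operatorname{int}B$. Letting $z\to z_1$ gives $|t|\le f(z_1)$.

Thus $E^\circ\subset U$, so $U^\circ\subset E$, which says that $f^*\le F$. Equality holds for $K=K[D]$ with $D$ a centred regular $\ell$-gon of area one, because then $|D^\circ|=\sigma^2$. ∎

### Proof of Theorem A

We use the case of exponent two of the theorem of [MR].

> **Meyer–Reisner inequality.** Let $f\not\equiv0$ be a continuous, nonnegative, concave function on a compact interval $B$ with $0\in\operatorname{int}B$. Then $\int_Bf^2\int_{B^\circ}(f^*)^2\ge256/243$. Equality implies that $f$ is affine and vanishes at an endpoint of $B$.

This statement also follows by applying [CLXX] to $K[D]$, where $D$ is a centred equilateral triangle, and using (3) with $|D||D^\circ|=27/4$.

The Santaló point of $K$ lies on the axis. Translate it to $o$. Since $F\ge f^*$,
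$$\mathcal P(K)\ge\sigma^2\int_Bf^2\int_{B^\circ}(f^*)^2\ge\frac{256}{243}\sigma^2 .$$
For $f(z)=3-z$ on $[-1,3]$ we have $f^*(w)=(1+w)/4$ on $[-1,1/3]$, and the product of the integrals is $256/243$. So by (3), regular pyramids attain the bound.

Suppose that equality holds. Then $f$ is affine and vanishes at one endpoint of $B$. The body $K$ contains the cone whose apex is the point of the axis over that endpoint and whose base is the section at the other endpoint. The two have the same volume, so they coincide. Thus $K=K[D]$ with $|D|=1$, and (3) gives $|D^\circ|=\sigma^2$.

For $\xi\in D$ we have $V(D,\Pi(\xi))\le|D|=1$. By (2), this means $\sigma e^{i\theta}D\subset D^\circ$. These two bodies have the same area, so they are equal. Hence $V(D,\Pi(\xi))=|D|$ for every $\xi\in\partial D$.

Choose $\xi\in\partial D$ nearest to $o$. Then $h_{\Pi(\xi)}\le|\xi|\le h_D$ on the unit circle, while $h_{\Pi(\xi)}=h_D$ on the support of the length measure of $D$. That support is therefore contained in the orbit of $\xi/|\xi|$, and $D$ is a regular $\ell$-gon. ∎

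**Remark (higher dimensions).** Let $\mu_n$ be the minimum of $\mathcal P$ over all convex bodies in $\mathbb R^n$. Theorem C and (3), with $D$ a triangle, give
$$\mathcal P(K)\ge\tfrac4{27}\,\ell^2\sin^2(\pi/\ell)\,\mu_n$$
for every $K\subset\mathbb R^n$ with $\ell$-fold rotational symmetry about a subspace of codimension two. If simplices attain $\mu_n$, as announced in [OA], this is sharp. Indeed, a simplex can be written as $K[D]$ with $D$ a triangle, and replacing the triangle by a regular $\ell$-gon gives equality.

## 3. Planar tools

From now on $\ell\ge4$, and
$$c=\cos\theta\ge\frac1{\sqrt2},\qquad k=\frac{1-c}{1+c}=\tan^2\frac\theta2\le3-2\sqrt2 .$$
We often use the identities $(1+c)k=1-c$, $(1+c)(1+k)=2$ and $c(1+k)=1-k$.

Let $M$ be a planar convex body with $o\in\operatorname{int}M$. For $a,b\in\partial M$, the *sector* $(a,b)$ is the union of the segments from $o$ to the counterclockwise boundary arc from $a$ to $b$. Let $\langle a,b\rangle$ be **twice** its area. We write $\langle\cdot,\cdot\rangle^\circ$ for the same quantity in $M^\circ$. The following estimates are standard; compare [BMMR, Lemma 7] and [IS3, Section 2].

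**Lemma 1.** *Let $a,b\in\partial M$ and $a^\circ,b^\circ\in\partial M^\circ$.*

*(a) For $x\in M$ we have $\det(a-b,x)\le\langle a,b\rangle$. If $a\ne b$ and equality holds, then some supporting line of $M$ contains $b$ and $x$.*

*(b) Suppose $h>0$ and $\det(a-b,x)\le h$ for all $x\in M$. Then $h\,\langle a^\circ,b^\circ\rangle^\circ\ge(a-b)\cdot(a^\circ-b^\circ)$.*

*(c) If $x=\lambda a+\mu b\in M$ and $\lambda+\mu>1$, then $\lambda,\mu\ge0$.*

*Proof.* (a) The difference of the two sides is $\int\det(r-x,dr)$ along the arc, and the integrand is nonnegative. If the integral vanishes, then $x$ lies on almost every tangent line of the arc. Let the point of tangency tend to $b$.

(b) Let $J$ be the rotation by $\pi/2$. Then $J(a-b)/h\in M^\circ$. Apply (a) to this point in $M^\circ$.

(c) If $\mu<0$, then $a=(x+|\mu|b)/\lambda$ has gauge at most $(1+|\mu|)/\lambda<1$, which is impossible. The case $\lambda<0$ is symmetric. ∎

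In the plane, put $N=(0,1)$ and $S=(0,-1)$. For $x=(x_1,x_2)$, put
$$x'=(cx_1,-x_2).$$

**Proposition 2.** *Let $M$ be a planar convex body, symmetric in the vertical axis, with $[S,N]\subset M\subset\mathbb R\times[-1,1]$. Assume:*

1. *$x'\in M$ for every $x\in M$;*
2. *$v=(1,u)\in\partial M$, where $u\ge0$ and $\langle S,v\rangle=\langle v,N\rangle=q$;*
3. *$x_\beta:=\beta\big((1-\tau)v+\tau v'\big)\in M$ for some $\beta\ge1$ and $\tau\in[0,\frac12]$.*

*Let $v^\circ=(1-uw,w)\in\partial M^\circ$, and put $p_+=\langle v^\circ,N\rangle^\circ$ and $p_-=\langle S,v^\circ\rangle^\circ$. Then*
$$\Psi:=\tfrac12(kq+\beta u)\,p_++\tfrac12(kq-\beta u)\,p_-+uw\ \ge\ 2k-k^2 .$$
*If equality holds, then $u=k$, and the right half of $M$ is either the triangle $\operatorname{conv}(S,v,N)$ or the trapezoid*
$$\Big\{x:\ |x_2|\le1,\ \ 0\le x_1\le\frac{1+kx_2}{1+k^2}\Big\}.$$

We prove this in Section 5.

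## 4. Proof of Theorem B

Let $K$ be $g$-invariant. Its Santaló point is $o$, so $\mathcal P(K)=|K||K^\circ|$. The maps (1) commute with $g$ and preserve $\mathcal P$. We may therefore assume that $K$ meets the axis in $[S,N]$, where now $N=(0,0,1)$ and $S=-N$. Averaging over the powers of $g^2$ shows that $K\subset\{|z|\le1\}$.

### Step 1. Equipartition

For each angle $\phi$, consider the half-section $K\cap\{(te^{i\phi},z):t\ge0\}$. There is a unique point $v(\phi)\in\partial K$ in this half-plane such that $[o,v(\phi)]$ bisects the area of the half-section. This point is off the axis, depends continuously on $\phi$, and satisfies $v(\phi+\theta)=gv(\phi)$.

The function
$$\Phi(\phi)=\big|K\cap\operatorname{pos}\big(N,v(\phi),gv(\phi)\big)\big|$$
is continuous and $2\theta$-periodic. So $\Phi(\phi)=\Phi(\phi+\theta)$ for some $\phi$. Fix such a $\phi$ and put $v_j=g^jv(\phi)$. After a map (1), we may assume that $v_0=(1,0,u)$ with $u\ge0$. Then
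$$v_1+v_{-1}=2(c,0,-u).\tag{5}$$

The $4\ell$ cones $\Gamma_j^\pm=\operatorname{pos}(\pm N,v_j,v_{j+1})$ tile $\mathbb R^3$, and $g\Gamma_j^\pm=\Gamma_{j+1}^\mp$. By the choice of $\phi$, each cone meets $K$ in volume $|K|/(4\ell)$. By the choice of $v(\phi)$, all the walls $\operatorname{pos}(\pm N,v_j)$ meet $K$ in the same area, which we call $q/2$.

### Step 2. The planar data

Let $M$ be the union of $\{(x,z):x\ge0,\ (x,0,z)\in K\}$ and its mirror image in the vertical axis. It is convex because $[S,N]\subset K\subset\{|z|\le1\}$. Put $v=(1,u)$.

Hypothesis 2 of Proposition 2 holds by construction. Hypothesis 1 holds because $\frac12(g+g^{-1})$ maps $K$ into itself and sends $(x,0,z)$ to $(cx,0,-z)$.

Define
$$\beta=\max\{\lambda+\mu:\lambda v_0+\mu v_1\in K\}\ge1 .$$
By Lemma 1(c), the maximum is attained at a point $x=\lambda v_0+\mu v_1$ with $\lambda,\mu\ge0$. Then $K$ contains
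$$\frac{\lambda x+\mu g^{-1}x}{\beta}=\frac{(\lambda^2+\mu^2)v_0+\lambda\mu(v_1+v_{-1})}{\beta}.$$
By (5), this gives hypothesis 3 with $\tau=2\lambda\mu/\beta^2\le\frac12$.

Write the area of $K\cap\operatorname{pos}(v_0,v_1)$ as $\frac12\beta_0|v_0\times v_1|$. This set contains the quadrilateral $o,v_0,x,v_1$, so $\beta\le\beta_0$.

### Step 3. Points of the polar body

Let $\nu$ be the outer unit normal of $K$, and put $Y_j^\pm=\int_{\partial K\cap\Gamma_j^\pm}\nu$. The divergence theorem on $K\cap\Gamma_j^\pm$ gives
$$2Y_j^\pm=q\,N\times(v_j-v_{j+1})\pm\beta_0\,v_j\times v_{j+1}.$$
For every $x\in K$,
$$x\cdot Y_j^\pm\le\int_{\partial K\cap\Gamma_j^\pm}h_K(\nu)=3|K\cap\Gamma_j^\pm|=\frac{3|K|}{4\ell}.$$
So $\frac{4\ell}{3|K|}Y_j^\pm\in K^\circ$. Since $\beta\le\beta_0$, convexity gives
$$y_j^\pm:=\frac{2\ell}{3|K|}\Big(q\,N\times(v_j-v_{j+1})\pm\beta\,v_j\times v_{j+1}\Big)\in K^\circ .$$
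These points satisfy $gy_j^\pm=y_{j+1}^\mp$. By (5),
$$y_0^\pm-y_{-1}^\pm=\frac{4\ell}{3|K|}(1+c)(kq\pm\beta u)\,N\times v_0,\qquad y_0^+-y_0^-=\frac{4\ell}{3|K|}\,\beta\,v_0\times v_1 .\tag{6}$$

Attach the point $y_\Gamma=y_j^\pm$ to the cone $\Gamma=\Gamma_j^\pm$. By (6), the jump of $y_\Gamma$ across every wall is normal to that wall. More precisely, let a wall $\operatorname{pos}(a,b)$ separate $\Gamma$ from $\tilde\Gamma$, with $a\times b$ pointing into $\Gamma$. Then
$$y_\Gamma-y_{\tilde\Gamma}=\lambda_{ab}\,\frac{a\times b}{|a\times b|},$$
and the numbers $\lambda_{ab}$ are determined by (6) and symmetry.

### Step 4. The volume of the polar body

We claim that to each $a\in\{N,S\}\cup\{v_j\}$ one can assign $a^\circ\in\partial K^\circ$, with $a\cdot a^\circ=1$, $N^\circ=N$, $S^\circ=S$ and $v_j^\circ=g^jv_0^\circ$, such that
$$6|K^\circ|\ge\sum_{\text{walls}}\lambda_{ab}\,p_{ab}.\tag{7}$$
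Here $p_{ab}$ is defined as follows. Orient $H=\operatorname{span}(a,b)$ by $(a,b)$. The polar of $K\cap H$ in $H$ is the orthogonal projection of $K^\circ$ to $H$. The number $p_{ab}$ is twice the area of its sector between the projections of $a^\circ$ and $b^\circ$.

Suppose first that $\partial K$ is smooth with positive curvature. The gradient of the gauge of $K$ is an equivariant, orientation-preserving diffeomorphism $\Lambda:\partial K\to\partial K^\circ$. Put $a^\circ=\Lambda a$, and let $\nu^\circ$ be the outer unit normal of $K^\circ$. Since $y_\Gamma\in K^\circ$, Stokes' theorem gives
$$3|K^\circ|\ge\sum_\Gamma\ y_\Gamma\cdot\!\int_{\Lambda(\partial K\cap\Gamma)}\nu^\circ=\sum_{\text{walls}}\lambda_{ab}\,\frac{a\times b}{|a\times b|}\cdot\frac12\int_{\Lambda(\partial K\cap\operatorname{pos}(a,b))}y\times dy ,$$
where each arc runs from $a^\circ$ to $b^\circ$. The factor multiplying $\lambda_{ab}$ is the area swept by the projection of the arc to $H$. On $\partial K\cap H$, the projection of $\Lambda$ is the gradient of the gauge of $K\cap H$. So this area is $p_{ab}/2$, which proves (7).

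For general $K$, take $g$-invariant smooth bodies $K_i\to K$ with positive curvature ([S]; see [IS3, Section 2]). Apply the same argument to $K_i$, with the same cones and with the points $t_iy_\Gamma\in K_i^\circ$, where $t_i\to1$. Pass to a subsequence along which the normals at the finitely many rays converge. In each plane $H$, the angle between a boundary point and its normal stays uniformly below $\pi/2$, so the sectors converge too. This proves the claim.

Let $v^\circ=(1-uw,w)$ be the projection of $v_0^\circ$ to the $(x,z)$-plane. The right half of the polar of the section of $K$ by that plane is the right half of $M^\circ$. So the walls $\operatorname{pos}(\pm N,v_0)$ have $p_{ab}=p_\pm$.

For the wall $\operatorname{pos}(v_0,v_1)$, apply Lemma 1(b) with $h=\beta|v_0\times v_1|$. Using (5),
$$\beta|v_0\times v_1|\,p_{v_0v_1}\ge(v_0-v_1)\cdot(v_0^\circ-v_1^\circ)=2-v_0^\circ\cdot(v_1+v_{-1})=2(1+c)(k+uw).$$
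Each of these three walls has an orbit of $2\ell$ walls. Substituting (6) into (7) and applying Proposition 2, we obtain
$$|K||K^\circ|\ge\frac{8\ell^2}{9}(1+c)(k+\Psi)\ge\frac{8\ell^2}{9}(1+c)\,k(3-k)=\frac{16}{9}\ell^2k(1+2c).$$
This is the inequality of Theorem B.

### Step 5. Equality

The top and bottom facets of $A_\ell$ have area $\ell c\sin\theta$. Its middle section is a regular $2\ell$-gon of area $\frac12\ell(1+c)\sin\theta$. The prismatoid formula gives
$$|A_\ell|=\tfrac23\ell(1+2c)\sin\theta .$$
The vertices of $A_\ell^\circ$ are $N$, $S$ and the points $g^j(1+k,0,-k)$. So $A_\ell^\circ$ is the image under $(\xi,z)\mapsto((1+k)\xi,-z)$ of
$$Z=\operatorname{conv}\{N,S,\ g^j(1,0,k):j\in\mathbb Z\}.$$
With $v_j=g^j(1,0,k)$, the facets of $Z$ form the orbit of the kite $S,v_{-1},v_0,v_1$. The body $Z$ is the union of the $4\ell$ tetrahedra $\operatorname{conv}(o,\pm N,v_j,v_{j+1})$, each of volume $\frac16\sin\theta$. Hence $|A_\ell^\circ|=\frac23\ell(1+k)^2\sin\theta$, and
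$$|A_\ell||A_\ell^\circ|=\tfrac{16}9\ell^2k(1+2c).$$

Conversely, suppose that $K$ attains the bound. Then equality holds in Proposition 2.

If the right half of $M$ is the triangle, then $Z\subset K$, and the diagonal $[S,v_0]$ of the kite lies in $\partial K$. A supporting plane of $K$ at a relative interior point of the kite must be the plane of the kite. By symmetry, every facet plane of $Z$ supports $K$. Hence $K=Z$.

If the right half of $M$ is the trapezoid, let $x$ be its upper right vertex. Then $K$ contains the antiprism spanned by the orbit of $x$. The slanted side of the trapezoid is an altitude of the facet $x,gx,g^{-1}x$, and it lies in $\partial K$. The top and bottom facet planes also support $K$. As before, $K$ equals this antiprism. ∎

## 5. Proof of Proposition 2

### Preliminary estimates

The map $x\mapsto x'$ is self-adjoint, so it also maps $M^\circ$ into itself. Clearly $q\ge1$, with equality exactly when the right half of $M$ is $\operatorname{conv}(S,v,N)$. Put
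$$\delta=q-1,\qquad\gamma=\beta u/q,\qquad\rho=1-uw .$$

The sector $(S,v)$ contains the image of the sector $(v,N)$ under $x\mapsto x'$. It also contains the quadrilateral $o,v',x_\beta,v$, and these two sets do not overlap. Hence $q\ge cq+\beta(1+c)u$, which gives
$$u/q\le\gamma\le k .\tag{8}$$
If $u=1$, then $q=1$, contradicting (8). So $u<1$ and $\rho>0$.

By Lemma 1(a), every $x\in M$ satisfies
$$(1-u)x_1+x_2\le q,\qquad L(x):=(1+u)x_1-x_2\le q .$$
Thus $M^\circ$ contains $(1-u,1)/q$, the point $y^-=(1+u,-1)/q$, and its image $(y^-)'$. In particular it contains
$$y^+=(m,1)/q,\qquad m=\max\{1-u,\ c(1+u)\}=1-u+(1+c)(u-k)_+ .$$
Lemma 1(a), applied in $M^\circ$ to $y^+$ and $y^-$, gives
$$qp_+\ge\rho+m(1-w)=2-u-w+(1+c)(u-k)_+(1-w),\qquad qp_-\ge2+u+w .\tag{9}$$
By (8), the coefficients of $p_\pm$ in $\Psi$ are nonnegative. Therefore
$$\Psi\ge2k+uw-\gamma(u+w)+\frac{(k+\gamma)(u-k)_+(1-w)}{1+k}.\tag{10}$$

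### Case 1: $w\ge-k$ and $u<k$

We have $L(v)=1$ and $L(v')=1-(1+c)(k-u)$. Since $\tau\le\frac12$,
$$q\ge L(x_\beta)\ge\beta\,\frac{1+u}{1+k},$$
so $\gamma(1+u)\le u(1+k)$.

The right side of (10) is affine in $w\in[-k,1]$. Its values at the endpoints are $2k-uk+\gamma(k-u)$ and $2k+u-\gamma(1+u)$. Both are at least $2k-uk$. Hence $\Psi>2k-k^2$.

### Case 2: $w\ge-k$ and $u\ge k$

Here (10) can be rewritten as
$$\Psi\ge2k-k^2+(w+k)\Big[c(u-k)+(k-\gamma)\frac{1+u}{1+k}\Big].\tag{11}$$
With (8), this proves the inequality.

Suppose that equality holds. If $q=1$, then (8) gives $u=k$, and we have the triangle. Assume now that $q>1$.

The first inequality in (9) is an equality. By Lemma 1(a), the line through $N$ and $y^+$ supports $M^\circ$. Its pole $P=(\delta/m,1)$ therefore lies in $M$. Then $P'=(\delta/(1+u),-1)\in M$ and $L(P')=q$. Comparing areas, the sector $(S,v)$ is the quadrilateral $o,S,P',v$. By Lemma 1(c), $P'$ is the only point of $M$ at which $L=q$.

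By Lemma 1(a) in $M^\circ$, the point $x^+=(1-w,\rho)/p_+$ lies in $M$. Equality in (9) says that $L((x^+)')=q$. Hence $x^+=P$. It follows that $p_+=\rho$ and $P\cdot v^\circ=1$. So the sector $(v,N)$ is the quadrilateral $o,v,P,N$, and
$$q=1+(1-u)\delta/m .$$
Thus $m=1-u$, that is, $u=k$.

Now $L(x_\beta)=\beta$. Also $x_\beta\ne P'$, because the second coordinate of $x_\beta$ is nonnegative. So $\beta<q$ and $\gamma<k$, and (11) forces $w=-k$. Then $\rho=1+k^2$, $P=((1+k)/\rho,1)$ and $P'=((1-k)/\rho,-1)$. This is the trapezoid.

### Case 3: $w<-k$

Write $W=-w\in(k,1]$, so that $\rho=1+uW$. Put
$$X=qp_+-(2+u-k)-q(W-k).$$
Using the second inequality in (9), we find
$$2\Psi\ge4k-2k^2+(k+\gamma)X+(W-k)\big[k(q-1)+\gamma(q+1)-2u\big].$$
By (8), the bracket is at least $2\gamma q-2u\ge0$.

If $q=1$, then $u\le k$, and (9) gives $X\ge2(k-u)$. The inequality follows, and equality forces $u=k$ and the triangle. It remains to prove the following.

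**Claim.** *If $q>1$, then $X>0$.*

The right half of $M$ has area $q$ and lies in $\{\rho x_1-Wx_2\le1,\ |x_2|\le1\}$. In particular, the sector $(S,v)$ lies in the quadrilateral $o,S,((1-W)/\rho,-1),v$. These two inclusions give
$$q\le\frac2\rho\le2,\qquad q\le\frac{2+u-W}{1+uW}.\tag{12}$$
Since $q>1$, the second inequality shows that $W<1$.

For $|t|<1$, let $(r(t),t)$ be the point of $\partial M^\circ$ with $r(t)>0$. The function
$$d(t)=1-ut-r(t)$$
is convex and nonnegative, and $d(-W)=0$.

Fix $\omega\in[0,1/q]$, to be chosen below, and put $y=(r(\omega),\omega)$. Choose $a=(R,z)\in\partial M$ with $a\cdot y=1$; then $R>0$. The inequalities $(a-v)\cdot y\ge0\ge(a-v)\cdot v^\circ$ imply that $z>u$ or $a=v$. So $a$ lies on the arc from $v$ to $N$.

Put $\alpha=\langle a,N\rangle$ and $\alpha^\circ=\langle y,N\rangle^\circ$. Lemma 1(b) and the bound $\alpha^\circ\ge r(\omega)$ give
$$\alpha\alpha^\circ\ge2-z-\omega,\qquad R\alpha^\circ\ge1-\omega z .\tag{13}$$
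The sector $(v,N)$ contains the sector $(a,N)$ and the triangle $o,v,a$. The sector $(S,v)$ contains the image of the sector $(a,N)$ under $x\mapsto x'$, and the triangle $o,a',v$. In each case the two pieces do not overlap, so
$$q-z\ge\alpha-uR,\qquad q-z\ge c(\alpha+uR).\tag{14}$$
In the same way,
$$p_+\ge\alpha^\circ+\det(v^\circ,y)=\alpha^\circ+\omega+W-W\,d(\omega).\tag{15}$$

#### Subcase 3a: $u\le k$ or $q\le(3-k)/2$

Choose $\omega=2-q\in[0,1/q]$. Eliminating $uR$ from (14) gives $q-z\ge(1-k)\alpha$. So (13) gives $\alpha^\circ\ge1-k$, and (15) gives
$$X\ge\delta\omega-(u-k)-qW\,d(\omega).\tag{16}$$

We next check that
$$qW^2<\omega .\tag{17}$$
If $u<W$, then (12) and the identity
$$2(1+uW)-(2+u-W)(1+W^2)=(W-u)(1-W)^2$$
give $q<2/(1+W^2)$, which is (17). If $u\ge W$, then $u>k$, so $q<3/2$. Also $W\le u\le kq<1/2$. Hence $qW^2<3/8<\omega$.

Put $\delta_1=\delta-(1+c)(u-k)_+$. By (8), $u-k\le k\delta$, so $\delta_1\ge c\delta>0$. Since $y^+\in M^\circ$, we have $d(1/q)\le\delta_1/q$. Convexity of $d$ on $[-W,1/q]$ and (17) give
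$$qW\,d(\omega)\le\delta_1\,\frac{qW(\omega+W)}{1+qW}<\delta_1\omega .$$
By (16),
$$X>(1+c)\,\omega\,(u-k)_+-(u-k).$$
The right side is nonnegative if $u\le k$. It is also nonnegative if $q\le(3-k)/2$, because then $(1+c)\omega\ge1$. So $X>0$.

#### Subcase 3b: $u>k$ and $q>(3-k)/2$

Choose
$$\omega=\frac{2+u-q}{1+uq}.$$
Then
$$q(1+u\omega)=2+u-\omega,\qquad1-q\omega=\frac{\delta^2}{1+uq},\qquad1-\omega=\frac{\delta(1+u)}{1+uq}.\tag{18}$$
By (12) and (18), $W\le\omega<1/q$. Multiply the second inequality of (14) by $\alpha^\circ$, and use (13) and (18):
$$(q-z)\alpha^\circ\ge c\big[2+u-\omega-z(1+u\omega)\big]=c(1+u\omega)(q-z).$$
Since $z\le1<q$, we obtain
$$\alpha^\circ\ge c(1+u\omega).\tag{19}$$

Put
$$\varepsilon=1-\frac1q,\qquad\kappa=\frac{\omega-W}{1/q-W}\in[0,1),\qquad d_0=(1+c)(k-u\omega).$$
The body $M^\circ$ contains $(v^\circ)'=(c(1+uW),W)$ and $y^+=(c(1+u),1)/q$. Their convex combination at height $\omega$ shows that $r(\omega)\ge c(1+u\omega)-c\varepsilon\kappa$. Equivalently,
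$$d(\omega)\le d_0+c\varepsilon\kappa .$$
Insert this and (19) into (15). By (18), $(2+u-k)/q=1+u\omega+(\omega-k)/q$. Therefore
$$\begin{aligned}\frac Xq&\ge(\omega-k)\varepsilon-(W-k)d_0-cW\varepsilon\kappa\\&=(W-k)(\varepsilon-d_0)-\varepsilon\kappa\Big((1+c)W-\frac1q\Big).\end{aligned}$$
Since $u>k$ and $q\le2$, (18) gives
$$d_0\le(1-c)(1-\omega)\le(1-c)\delta\le2(1-c)\varepsilon\le\tfrac35\varepsilon .$$
With $t=qW\in(kq,1)$, it follows that
$$\frac X\varepsilon\ge\frac25(t-kq)-\kappa\big((1+c)t-1\big).\tag{20}$$
If $(1+c)t\le1$, then $X>0$ and we are done.

Assume $(1+c)t>1$. We have $q>(3-k)/2\ge\sqrt2$ and $u\le kq$. So (18) gives
$$1-q\omega\ge\frac{(1-1/q)^2}{q^{-2}+k}\ge\frac{3-2\sqrt2}{1+2k}\ge\frac1{5+2\sqrt2}>\frac18 .$$
By this and the arithmetic–geometric mean inequality,
$$\kappa=1-\frac{1-q\omega}{1-t}\le1-\frac1{8(1-t)}\le2(1-t).$$
Using this and $q\le2$ in (20), we get
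$$\frac{5X}{2\varepsilon}\ge t-2k-5(1-t)\big((1+c)t-1\big)=5(1+c)t^2-(9+5c)t+5-2k .$$
The discriminant of this quadratic is $25(1-c)^2-4$, which is negative because $c\ge1/\sqrt2$. So $X>0$.

This proves the Claim and Proposition 2, and completes the proof of Theorem B. ∎
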